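\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{mdframed}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vc}[1]{{\bf #1}}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\tvt}{\tilde\vartheta}
\newcommand{\ovt}{\overline\vartheta}
\newcommand{\vtB}{\vartheta_B}
\newcommand{\vu}{\vc{u}}
\newcommand{\vv}{\vc{v}}
\newcommand{\ovv}{\overline{\vc{v}}}
\newcommand{\vk}{\vc{k}}
\newcommand{\vB}{\vc{B}}
\newcommand{\bB}{\vc{B}_B}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\bfnu}{\boldsymbol{\nu}}
\newcommand{\Div}{{\rm div}\,}
\newcommand{\Grad}{\nabla}
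\newcommand{\Curl}{{\bf curl}\,}
\newcommand{\D}{\,{\rm d}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\intO}[1]{\int_\Omega #1 \dx}
\newcommand{\intQ}[1]{\int_0^\tau\!\!\int_\Omega #1 \dx\dt}
\newcommand{\ep}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{Thermally driven compressible magnetohydrodynamics\\ with radiative heat conductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct global weak solutions to the equations of compressible magnetohydrodynamics with a large non--constant boundary temperature and a heat conductivity $\kappa(\vt)\approx 1+\vt^\beta$, for every $\beta\geq 3$. The existing theory requires $\beta>6$ and so misses the radiative value $\beta=3$. The new range is the whole range in which weak--strong uniqueness is known. We impose two side conditions, unrelated to $\beta$, on the symmetries of the domain and on the magnetic boundary data. The proof uses an extension of the boundary temperature that depends on the solution.
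\end{abstract}

\tableofcontents

\section{Introduction}
\label{i}

Heat diffuses through a stellar interior mainly by radiation, with a conductivity proportional to the cube of the temperature. Convection, in turn, is sustained by differences of the boundary temperature. Our aim is an existence theory that allows both features at once. We consider the density $\vr$, the temperature $\vt$, the velocity $\vu$ and the magnetic field $\vB$ of a fluid in a bounded domain $\Omega\subset R^3$, subject to the \emph{compressible MHD system}:

\begin{mdframed}
\noindent{\bf Equation of continuity}
\begin{equation}\label{p1}
\partial_t\vr+\Div(\vr\vu)=0.
\end{equation}
{\bf Momentum equation}
\begin{equation}\label{p2}
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\Grad p=\Div\mathbb S+\Curl\vB\times\vB+\vr\vc g.
\end{equation}
{\bf Induction equation}
\begin{equation}\label{p3}
\partial_t\vB+\Curl\big(\vB\times\vu+\zeta(\vt)\Curl\vB\big)=0,\quad \Div\vB=0.
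\end{equation}
{\bf Entropy balance}
\begin{equation}\label{p4}
\partial_tS+\Div\Big(S\vu+\frac{\vc q}{\vt}\Big)=\sigma,\quad
\sigma=\frac1\vt\Big(\mathbb S:\Grad\vu-\frac{\vc q\cdot\Grad\vt}{\vt}+\zeta(\vt)|\Curl\vB|^2\Big).
\end{equation}
\end{mdframed}

Here $p=p(\vr,\vt)$ is the pressure, $S=\vr s(\vr,\vt)$ is the entropy density, and
\[
\mathbb S=\mu(\vt)\mathbb D\vu+\eta(\vt)\Div\vu\,\mathbb I,\quad
\mathbb D\vu=\Grad\vu+\Grad^t\vu-\tfrac23\Div\vu\,\mathbb I,\quad
\vc q=-\kappa(\vt)\Grad\vt .
\]
On $\partial\Omega$ we prescribe complete slip and the temperature,
\begin{equation}\label{p5}
\vu\cdot\vc n=0,\quad(\mathbb S\vc n)\times\vc n=0,\quad\vt=\vtB,
\end{equation}
together with one of the two conditions
\begin{align}
&(\vB-\bB)\times\vc n=0,\label{p6}\\
&(\vB-\bB)\cdot\vc n=0,\quad(\vB\times\vu+\zeta\,\Curl\vB)\times\vc n=0,\label{p7}
\end{align}
where $\bB$ is a given background field.

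For energetically closed systems, global weak solutions were obtained by Ducomet and Feireisl \cite{DF}; see Feireisl and Novotn\'y \cite{FN} for the case $\vB=0$. A prescribed boundary temperature produces an unknown heat flux through $\partial\Omega$. Chaudhuri and Feireisl \cite{CF} (see also \cite{FNopen}) eliminated this flux by means of the \emph{ballistic energy}, that is, the total energy minus $\tvt S$, where $\tvt$ is an extension of $\vtB$. Feireisl, Gwiazda, Kwon and \'Swierczewska-Gwiazda \cite{FGKS} carried the method over to \eqref{p1}--\eqref{p7}. For $\kappa(\vt)\approx1+\vt^\beta$ they prove weak--strong uniqueness if $\beta\geq3$. Their existence theorem, however, needs $\beta>6$ unless $\vtB$ is constant. The same restriction appears in the study of the long--time behaviour by B\v rezina and Feireisl \cite{BF}, and to our knowledge it has not been relaxed since.

The restriction comes from the integral
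\begin{equation}\label{p8}
\intO{S\,\vu\cdot\Grad\tvt}
\end{equation}
in the ballistic energy balance. Radiation contributes a multiple of $\vt^3$ to $S$. After Young's inequality one is left with $\int\vt^6$, while the dissipation controls only $\int\vt^\beta$.

We prove existence for all $\beta\geq3$ (Theorem \ref{TE}), under two side conditions described in Section \ref{bd}. The idea is to let $\tvt$ depend on the solution, so that it is \emph{constant wherever the entropy is large}. We split a neighbourhood of $\partial\Omega$ into layers. In the layer of size $r$, we flatten $\tvt$ at the points where the average of $S$ over a ball of radius $r$ exceeds $r^{-10/11}$. The time derivative of such an extension never has to be estimated, because it is accounted for by a renormalization of the mollified entropy inequality. The flattening may also be caused by a high density rather than a high temperature. We control this effect by a pressure estimate near the wall.

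Three ingredients are borrowed. They are the logarithmic cut--off of Hopf \cite{Hopf}, the commutator argument of DiPerna and Lions \cite{DL}, and the use of test functions parallel to the normal, known from the theory of steady compressible flows \cite{FSW,PW}.

The hypotheses and the definition of weak solution are given in Section \ref{w}. Section \ref{e} contains the main result and the approximation scheme. Estimates near the boundary are derived in Section \ref{b}. They are used in Section \ref{a} to prove the uniform energy bound. The limit passage is performed in Section \ref{l}, and Section \ref{C} discusses an extension and the cases left open.

\section{Weak formulation}
\label{w}

The constitutive hypotheses are those of \cite{FGKS}. We write $A\lesssim B$ if $A\leq CB$, where $C$ depends only on $\Omega$, $T$, the constitutive functions and the data.

\subsection{Equation of state}

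With $Z=\vr\vt^{-3/2}$ and $a>0$, let
\begin{equation}\label{c1}
p=\vt^{5/2}P(Z)+\frac a3\vt^4,\quad
\vr e=\frac32\vt^{5/2}P(Z)+a\vt^4,\quad
S=\vr\,\mathcal S(Z)+\frac{4a}3\vt^3,
\end{equation}
where $P\in C^1[0,\infty)$ and
\begin{equation}\label{c2}
P(0)=0,\quad P'>0,\quad 0<\frac{\frac53P(Z)-P'(Z)Z}{Z}\leq c,\quad\lim_{Z\to\infty}\frac{P(Z)}{Z^{5/3}}>0 .
\end{equation}
The function $\mathcal S$ is determined by Gibbs' relation and the Third law of thermodynamics:
\begin{equation}\label{c3}
\mathcal S'(Z)=-\frac32\,\frac{\frac53P(Z)-P'(Z)Z}{Z^2},\quad\lim_{Z\to\infty}\mathcal S(Z)=0 .
\end{equation}
In particular, $0\leq\mathcal S(Z)\lesssim1+[\log(1/Z)]^+\leq1+1/Z$, and
\begin{equation}\label{c4}
\vr^{5/3}+\vt^4\lesssim p\lesssim\vr e\lesssim1+\vr^{5/3}+\vt^4,\qquad0\leq S\lesssim1+\vr+\vt^3 .
\end{equation}

\subsection{Transport coefficients}

The functions $\mu,\eta,\kappa,\zeta$ belong to $C^1[0,\infty)$, the derivatives $\mu'$, $\zeta'$ are bounded, and
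\begin{equation}\label{c5}
\mu\approx1+\vt^\alpha,\quad0\leq\eta\lesssim1+\vt^\alpha,\quad\kappa\approx1+\vt^\beta,\quad\zeta\approx1+\vt .
\end{equation}
Here $\approx$ stands for two--sided bounds with positive constants.

\subsection{Boundary data}
\label{bd}

We assume
\begin{equation}\label{c6}
\vtB,\ \bB\in C^2([0,T]\times\overline\Omega),\quad\vtB>0,\quad\Div\bB=0 .
\end{equation}
A field $\vc b$ is called \emph{admissible} if $\Div\vc b=0$ and, on $\partial\Omega$, $\vc b\times\vc n=0$ in the case \eqref{p6} or $\vc b\cdot\vc n=0$ in the case \eqref{p7}. The solutions of $\mathbb D\vk=0$, the conformal Killing fields, form a space of dimension ten. Let $\cK$ be the subspace of those tangent to $\partial\Omega$. The two side conditions are the following.

\begin{itemize}
\item[(K)] Every $\vk\in\cK$ is a rigid motion and satisfies $\vk\cdot\Grad\vtB=0$.
\item[(M)] Either there is $\vc H\in C^1([0,T]\times\overline\Omega;R^3)$ such that $\Curl\vc H=0$ and $\bB-\vc H$ is admissible, or $\alpha=1$ and $\cK=\{0\}$.
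\end{itemize}

\begin{Remark}\label{R1}
If $\Omega$ has no one--parameter group of conformal symmetries, then $\cK=\{0\}$ and (K) is void. If moreover $\alpha=1$, then (M) is void too. Condition (K) also holds in a spherical shell $\{R_1<|x|<R_2\}$ with a radial $\vtB$, since there $\cK$ consists of rotations.

The first alternative in (M) holds for any current--free background field. In the case \eqref{p7} it holds for \emph{every} $\bB$: take $\vc H=\Grad\Phi$, where $\Delta\Phi=0$ in $\Omega$ and $\Grad\Phi\cdot\vc n=\bB\cdot\vc n$ on $\partial\Omega$.
\end{Remark}

\subsection{Weak solutions}

With $\sigma$ given by the formula in \eqref{p4}, we denote
\[
E=\frac12\vr|\vu|^2+\vr e+\frac12|\vB|^2,\quad\cE(t)=1+\intO{E},\quad\cD(t)=\intO{\sigma}.
\]

\begin{mdframed}
\begin{Definition}\label{D1}{\bf(Weak solution, \cite{FGKS})}
We call $(\vr,\vt,\vu,\vB)$ a \emph{weak solution} of \eqref{p1}--\eqref{p7} with the initial data $(\vr_0,\vt_0,\vu_0,\vB_0)$ if it has the following properties.
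\begin{itemize}
\item{\bf Regularity.} We have $\vr\geq0$ and $\vt>0$ a.e., $\cE\in L^\infty(0,T)$ and $\cD\in L^1(0,T)$. The functions $\vr$, $\vr\vu$, $\vB$ are weakly continuous on $[0,T]$ in $L^{5/3}$, $L^{5/4}$, $L^2$, respectively, and attain their initial values. Moreover,
\[
\vu\in L^2(0,T;W^{1,\frac8{5-\alpha}}(\Omega)),\quad\vt,\ \log\vt,\ \vB\in L^2(0,T;W^{1,2}(\Omega)),
\]
$\vu\cdot\vc n=0$ and $\vt=\vtB$ on $\partial\Omega$, and $\vB-\bB$ is admissible.

\item{\bf Equation of continuity.} For $\varphi\in C^1([0,T]\times\overline\Omega)$, and for $b(\vr)=\vr$ or $b\in C^1(R)$ with $b'\in C_c(R)$,
\begin{equation}\label{w1}
\Big[\intO{b(\vr)\varphi}\Big]_0^\tau=\intQ{\Big(b(\vr)(\partial_t\varphi+\vu\cdot\Grad\varphi)+(b(\vr)-b'(\vr)\vr)\,\varphi\,\Div\vu\Big)}.
\end{equation}

\item{\bf Momentum equation.} For $\bfphi\in C^1([0,T]\times\overline\Omega;R^3)$ tangent to $\partial\Omega$,
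\begin{align}
\Big[\intO{\vr\vu\cdot\bfphi}\Big]_0^\tau&=\intQ{\Big(\vr\vu\cdot\partial_t\bfphi+(\vr\vu\otimes\vu+p\mathbb I-\mathbb S):\Grad\bfphi\Big)}\nonumber\\
&\quad+\intQ{(\Curl\vB\times\vB+\vr\vc g)\cdot\bfphi}.\label{w2}
\end{align}

\item{\bf Induction equation.} For admissible $\bfphi\in C^1([0,T]\times\overline\Omega;R^3)$,
\begin{equation}\label{w3}
\Big[\intO{\vB\cdot\bfphi}\Big]_0^\tau=\intQ{\Big(\vB\cdot\partial_t\bfphi-(\vB\times\vu+\zeta\,\Curl\vB)\cdot\Curl\bfphi\Big)}.
\end{equation}

\item{\bf Entropy inequality.} Put
\[
\mathcal L[\varphi]=\intO{\Big(\sigma\varphi+S\partial_t\varphi+\Big(S\vu+\frac{\vc q}\vt\Big)\cdot\Grad\varphi\Big)}.
\]
For $\varphi\in C^1_c([0,T)\times\Omega)$, $\varphi\geq0$,
\begin{equation}\label{w4}
\int_0^T\mathcal L[\varphi]\dt+\intO{\vr_0s(\vr_0,\vt_0)\varphi(0,\cdot)}\leq0 .
\end{equation}

\item{\bf Ballistic energy inequality.} For positive $\tvt\in C^1([0,T]\times\overline\Omega)$ equal to $\vtB$ on $\partial\Omega$, and for a.a. $\tau$,
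\begin{align}
&\Big[\intO{\big(E-\tvt S-\bB\cdot\vB\big)}\Big]_0^\tau+\int_0^\tau\mathcal L[\tvt]\dt\nonumber\\
&\quad\leq\intQ{\Big(\vr\vc g\cdot\vu-\vB\cdot\partial_t\bB+(\vB\times\vu+\zeta\,\Curl\vB)\cdot\Curl\bB\Big)},\label{w5}
\end{align}
where the value at $t=0$ is computed from the initial data.
\end{itemize}
\end{Definition}
\end{mdframed}

\begin{Remark}
The Lorentz force in \eqref{w2} is written as in the approximation scheme of \cite[Section 5.1]{FGKS}, rather than through the Maxwell stress. The regularity of $\vB$ is equivalent to that required in \cite{FGKS}, because admissible fields satisfy
\begin{equation}\label{w6}
\|\vc b\|_{W^{1,2}(\Omega)}\lesssim\|\Curl\vc b\|_{L^2(\Omega)}+\|\vc b\|_{L^2(\Omega)}.
\end{equation}
\end{Remark}

\section{Existence of weak solutions}
\label{e}

\begin{mdframed}
\begin{Theorem}\label{TE}{\bf(Global existence for $\beta\geq3$)}
Let $\Omega\subset R^3$ be a bounded domain of class $C^3$, let $T>0$ and $\vc g\in L^\infty((0,T)\times\Omega;R^3)$. Assume \eqref{c1}--\eqref{c3} and \eqref{c5} with
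\[
\frac12\leq\alpha\leq1,\qquad\beta\geq3 .
\]
Let the boundary data satisfy \eqref{c6}, {\rm(K)} and {\rm(M)}. Let the initial data have finite energy, with $\vr_0>0$, $\vt_0>0$ and $\Div\vB_0=0$; in the case \eqref{p7}, let $\vB_0-\bB(0,\cdot)$ be admissible.

Then the compressible MHD system has a weak solution in $(0,T)\times\Omega$ in the sense of Definition \ref{D1}.
\end{Theorem}
\end{mdframed}

\begin{Remark}
No smallness is required of $T$ or of the data. The range of $(\alpha,\beta)$ is exactly that of the weak--strong uniqueness theorem \cite[Theorem 4.1]{FGKS}.
\end{Remark}

\begin{Remark}\label{R2}
Conditions (K) and (M) are not listed in the existence theorem of \cite{FGKS}, where the a priori bounds are not written out. They address two difficulties unrelated to $\beta$. First, the component of $\vu$ in $\cK$ produces no shear stress, and the Korn--Poincar\'e inequality controls it only with a constant that depends on the energy. Second, for $\alpha<1$ the available bound on $\int(\vB\times\vu)\cdot\Curl\bB$ is superlinear. We do not know how to close the estimates without such conditions for any $\beta$. Related restrictions are imposed in \cite{BF}.
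\end{Remark}

\subsection{Approximation scheme}

We start from \cite[Theorem 5.1]{FGKS}, which gives the conclusion of Theorem \ref{TE} when $\beta>6$. We use it only with $\alpha=1$ and under (K), (M). For $0<\ep\leq1$ set
\[
\mu_\ep=\mu+\ep(1+\vt),\qquad\kappa_\ep=\kappa+\ep(1+\vt^{\beta+4}).
\]
These coefficients satisfy \eqref{c5} with the exponents $1$ and $\beta+4>6$. Hence there is a weak solution $(\vr_\ep,\vt_\ep,\vu_\ep,\vB_\ep)$ with the coefficients $\mu_\ep,\eta,\kappa_\ep,\zeta$ and the given data, and $\vu_\ep\in L^2(0,T;W^{1,2}(\Omega))$. The main step is the following bound.

\begin{Proposition}\label{P1}
Under the hypotheses of Theorem \ref{TE},
\[
\operatorname*{ess\,sup}_{(0,T)}\cE_\ep+\int_0^T\cD_\ep\dt\leq C\quad\text{uniformly for }0<\ep\leq1 .
\]
\end{Proposition}

Its proof occupies Sections \ref{b} and \ref{a}. There we fix $\ep$ and drop it from the notation for the solution. All constants are independent of $\ep$ and of $\tau\in(0,T]$. We put
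\[
X=X(\tau)=\operatorname*{ess\,sup}_{(0,\tau)}\cE+\int_0^\tau\cD\dt\in[1,\infty).
\]

\section{Estimates near the boundary}
\label{b}

Let $d(x)={\rm dist}(x,\partial\Omega)$, $U_r=\{x\in R^3\mid d(x)<r\}$ and $\Omega_r=U_r\cap\Omega$. Fix $r_0\in(0,1)$ such that $U_{2r_0}$ is a tubular neighbourhood of $\partial\Omega$, and a field $\bfnu\in C^1(\overline\Omega;R^3)$ equal to $\Grad d$ in $\Omega_{r_0}$. For functions with zero trace and $r\leq r_0$ we have the inequalities of Hardy and Poincar\'e,
\begin{equation}\label{b1}
\intO{\frac{f^2}{d^2}}\lesssim\intO{|\Grad f|^2},\qquad\|f\|_{L^\gamma(\Omega_r)}\lesssim r\|\Grad f\|_{L^\gamma(\Omega_r)},\quad1\leq\gamma\leq2 .
\end{equation}
Throughout, $\phi$ is a smooth non--increasing function equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

\subsection{Temperature and velocity}

Let $\ovt=1+\max\vtB$, $w_\gamma=[\vt^{\gamma/2}-\ovt^{\gamma/2}]^+$ and $w=w_3$. These functions vanish on $\partial\Omega$. Since $\beta\geq3$,
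\begin{equation}\label{b2}
|\Grad w|^2+|\Grad w_\beta|^2+\ep|\Grad w_{\beta+4}|^2\lesssim\sigma,\quad
\kappa_\ep(\vt)\lesssim1+w_\beta^2+\ep w_{\beta+4}^2,\quad
S\lesssim1+\vr+w^2 .
\end{equation}
The identity $\mathbb S:\Grad\vu=\frac12\mu_\ep|\mathbb D\vu|^2+\eta|\Div\vu|^2$ and \eqref{c5} give
\begin{equation}\label{b3}
|\mathbb D\vu|\lesssim(1+\vt)^{\frac{1-\alpha}2}\sqrt\sigma,\quad|\mathbb S|\lesssim(1+\vt)\sqrt\sigma,\quad|\Curl\vB|\lesssim\sqrt\sigma .
\end{equation}
Let $\vk(t)$ be the $L^2$--orthogonal projection of $\vu(t)$ onto $\cK$, and let $\vv=\vu-\vk$. By (K), the flow of $\vk$ consists of isometries of $\Omega$. Therefore
\begin{equation}\label{b4}
\vu\cdot\Grad\vtB=\vv\cdot\Grad\vtB\ \text{ in }\Omega,\qquad\vu\cdot\Grad d=v_n\ \text{ in }\Omega_{r_0},\quad\text{where }v_n=\vv\cdot\bfnu .
\end{equation}

\begin{Lemma}\label{L1}
For a.a. $t$,
\[
\intO{\big(|\vv|+|\Grad\vv|\big)^{12/7}d^{-1/8}}\lesssim\intO{|\mathbb D\vu|^{12/7}d^{-1/8}}\lesssim1+\cD .
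\]
In particular, $\|\vv\|_{L^4(\Omega)}\lesssim(1+\cD)^{7/12}$.
\end{Lemma}

\begin{proof}
Let $\|\cdot\|_*$ be the norm of $L^{12/7}(\Omega;d^{-1/8}{\rm d}x)$. As $d^{-7/8}$ is integrable, $\|f\|_*\lesssim\|f\|_{L^2}$. The weight $d^{-1/8}$ belongs to the Muckenhoupt class $A_{12/7}$. The weighted Korn inequality \cite[Theorem 6.9]{DG} therefore provides a conformal Killing field $\vc h$ with $\|\Grad(\vu-\vc h)\|_*\lesssim\|\mathbb D\vu\|_*$. After adding a constant to $\vc h$, the embedding $W^{1,12/7}\subset L^4$ gives the same bound for $\|\vu-\vc h\|_*$.

The map $\vc h\mapsto\|\vc h\cdot\vc n\|_{L^1(\partial\Omega)}$ is a norm on the conformal Killing fields modulo $\cK$. Since $\vu\cdot\vc n=0$, the trace theorem shows that ${\rm dist}(\vc h,\cK)\lesssim\|\mathbb D\vu\|_*$. The first inequality follows, as the projection onto $\cK$ is bounded in the norms concerned.

Next, \eqref{b3} and $\alpha\geq\frac12$ yield
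\[
|\mathbb D\vu|^{12/7}d^{-1/8}\lesssim\sigma^{6/7}\big((1+\vt)^3d^{-7/8}\big)^{1/7}\lesssim\sigma+d^{-7/8}+w^2d^{-2}.
\]
The second inequality now follows from \eqref{b1} and \eqref{b2}.
\end{proof}

\subsection{Pressure}

\begin{Lemma}\label{L2}
For $0<r<r_0/2$,
\[
\int_0^\tau\!\!\int_{\Omega_r}\big(\vr^{5/3}+\vr v_n^2\big)\dx\dt\lesssim r^{1/2}X .
\]
\end{Lemma}

\begin{proof}
Take $\bfphi=\bfnu\int_0^{d}\phi(z/r)\D z$ in \eqref{w2}. This field vanishes on $\partial\Omega$, and
\[
|\bfphi|\lesssim r,\qquad\big|\Grad\bfphi-\phi(d/r)\Grad d\otimes\Grad d\big|\lesssim r .
\]
By \eqref{c4} and \eqref{b3}, all terms carrying the factor $r$ are bounded by $CrX$. Thus
\[
\int_0^\tau\!\!\int_{\Omega_r}\big(p+\vr v_n^2\big)\dx\dt\lesssim rX+\int_0^\tau\!\!\int_{\Omega_{2r}}|\mathbb S|\dx\dt .
\]
Finally, $|\mathbb S|\lesssim(1+w)\sqrt\sigma$, so \eqref{b1} gives $\int_{\Omega_{2r}}|\mathbb S|\dx\lesssim(r+r^2\cD)^{1/2}\cD^{1/2}\lesssim r^{1/2}(1+\cD)$.
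\end{proof}

\subsection{Convective entropy flux through the wall}

The next statement is qualitative. No uniformity in $\ep$ is claimed or needed.

\begin{Lemma}\label{L3}
For fixed $\ep$, $\displaystyle\ \lim_{r\to0}\frac1r\int_0^T\!\!\int_{\Omega_r}S|v_n|\dx\dt=0$.
\end{Lemma}

\begin{proof}
As $\vu\in L^2(0,T;W^{1,2}(\Omega))$, \eqref{b1} implies $\|v_n\|_{L^2((0,T)\times\Omega_r)}=o(r)$. Since $w_{\beta+4}$ is square integrable, so is $1+\vt^3$. By \eqref{c4}, it only remains to treat $\vr|v_n|$. We write
\[
\vr|v_n|=(\vr^{5/3})^{1/2}\,(\vr v_n^2)^{1/6}\,(v_n^2)^{1/3}.
\]
By H\"older's inequality and Lemma \ref{L2}, its integral over $(0,T)\times\Omega_r$ is $O(r^{1/3})\,o(r^{2/3})=o(r)$.
\end{proof}

\section{Ballistic energy with an adapted extension}
\label{a}

We use two small parameters, $0<\delta<\frac12$ and $0<r_1<r_0/6$, and an integer $N$ that will tend to infinity. The constants $C$ and those in $\lesssim$ do not depend on them. Dependence on $\delta$ or $r_1$ is shown by subscripts. No constant depends on $N$ or on the layer index $j$.

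\subsection{Construction of the extension}

Let $\Lambda(z)=10z^3-15z^4+6z^5$ on $[0,1]$, continued by $0$ to the left and by $1$ to the right. Let $\omega(x)=c\,([1-|x|^2]^+)^3$ with $\int_{R^3}\omega=1$. Then
\[
0\leq\Lambda'\lesssim\min\{\Lambda,1-\Lambda\}^{5/8},\qquad|\Grad\omega|\lesssim\omega^{5/8}.
\]
For $j\geq1$ define
\begin{gather*}
r_j=r_1e^{-(j-1)/\delta},\qquad L_j=r_j^{-10/11},\qquad\omega_j(x)=r_j^{-3}\omega(x/r_j),\\
\Lambda_j=\Lambda\Big(\delta\log\frac{\delta r_j}{d}\Big),\qquad\chi_j=\Lambda_j-\Lambda_{j+1},\qquad\chi_0=1-\Lambda_1\qquad\text{in }\Omega .
\end{gather*}
The $\chi_j$ form a partition of unity. For $j\geq1$, $\chi_j$ has compact support in $\Omega\cap\{d\leq\delta r_j\}$. The function $\Lambda_j$ passes from $0$ to $1$ across the strip $\Sigma_j=\Omega\cap\{\delta r_{j+1}<d<\delta r_j\}$, and
\begin{equation}\label{a1}
\chi_j=\Lambda_j,\quad\chi_{j-1}=1-\Lambda_j,\quad|\Grad\Lambda_j|\lesssim\frac\delta d\min\{\chi_{j-1},\chi_j\}^{5/8}\quad\text{in }\Sigma_j .
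\end{equation}

Let $\psi=\ovt-\vtB\geq1$. We introduce the local averages of the entropy,
\[
Z_j=\chi_j\psi S,\qquad A_j=\omega_j*Z_j,\qquad F_j=\phi(A_j/L_j),
\]
where $Z_j$ is extended by zero and the convolution is in space. The function $A_j(t,\cdot)\geq0$ is of class $C^1$, with compact support in $U_{2r_j}$. Put $\pi_j=\omega_j*F_j\in[0,1]$ for $1\leq j\leq N$, and $\pi_0=0$, $\pi_{N+1}=1$. The \emph{adapted extension} of $\vtB$ is
\[
\Theta=\ovt-\psi\Pi,\qquad\Pi=\sum_{j=1}^N\chi_j\pi_j+\Lambda_{N+1}\in[0,1].
\]
It satisfies $\vtB\leq\Theta\leq\ovt$ and
\begin{equation}\label{a2}
\Grad\Theta=\Pi\,\Grad\vtB-\psi\sum_{j=1}^N\chi_j\Grad\pi_j-\psi\sum_{j=1}^{N+1}(\pi_j-\pi_{j-1})\Grad\Lambda_j .
\end{equation}

\subsection{Ballistic energy inequality}

The function $\Theta$ need not be continuous in time, so it cannot be inserted in \eqref{w5}. The following substitute does not involve $\partial_t\Theta$.

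\begin{Lemma}\label{L4}
For a.a. $\tau$,
\[
\cE(\tau)+\int_0^\tau\cD\dt\lesssim X^{3/4}+|I_H|+|I_C|+|I_M|,
\]
where
\begin{gather*}
I_H=\intQ{\frac{\vc q}\vt\cdot\Grad\Theta},\qquad I_C=\intQ{S\vu\cdot\Grad\Theta},\\
I_M=\intQ{(\vB\times\vu+\zeta\,\Curl\vB)\cdot\Curl\bB}.
\end{gather*}
\end{Lemma}

\begin{proof}
For $\xi\in R^3$ let $\varphi_\xi(t,x)=\omega_j(\xi-x)\chi_j(x)\psi(t,x)\geq0$. Testing \eqref{w4} with products of $\varphi_\xi$ and non--negative functions of time, we get
\[
\partial_tA_j(\cdot,\xi)\geq\mathcal L[\varphi_\xi]\quad\text{in the sense of distributions on }(0,T).
\]
The right--hand side is integrable in $(t,\xi)$.

Let $\Phi_j(A)=\int_0^A(1-\phi(z/L_j))\D z$, so that $0\leq\Phi_j(A)\leq A$ and $0\leq\Phi_j'\leq1$. We mollify the last inequality in time, multiply it by $\Phi_j'$ of the mollified $A_j$, and integrate over $(\tau',\tau)\times R^3$. The term at the time $\tau'$ has a good sign and is dropped. Removing the mollification and letting $\tau'\to0$, we obtain for a.a. $\tau$
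\[
\int_0^\tau\!\!\int_{R^3}(1-F_j)\,\mathcal L[\varphi_\xi]\D\xi\dt\leq\int_{R^3}\Phi_j(A_j(\tau,\xi))\D\xi\leq\intO{Z_j(\tau,\cdot)}.
\]
Now $\int(1-F_j(t,\xi))\varphi_\xi\D\xi=\psi\chi_j(1-\pi_j)$ and $\sum_{j=1}^N\chi_j(1-\pi_j)=\Lambda_1-\Pi$. Put $\tvt=\ovt-\psi\Lambda_1$, so that $\Theta-\tvt=\psi(\Lambda_1-\Pi)$. Summation over $1\leq j\leq N$ gives
\[
\intQ{\Big(\sigma(\Theta-\tvt)-S(\Lambda_1-\Pi)\partial_t\vtB+\Big(S\vu+\frac{\vc q}\vt\Big)\cdot\Grad(\Theta-\tvt)\Big)}\leq\intO{\psi S(\tau,\cdot)}.
\]
The function $\tvt$ is allowed in \eqref{w5}. Adding the two inequalities, we find
\begin{align*}
&\Big[\intO{\big(E-\tvt S-\bB\cdot\vB\big)}\Big]_0^\tau+\intQ{\Theta\sigma}\\
&\quad\leq\intO{\psi S(\tau,\cdot)}+\intQ{\big(\vr\vc g\cdot\vu-\vB\cdot\partial_t\bB-S\Pi\partial_t\vtB\big)}-I_H-I_C+I_M .
\end{align*}
By \eqref{c4} and conservation of mass, $\intO{(S+|\vB|+\vr|\vu|)}\lesssim\cE^{3/4}$. Since $\Theta\geq\min\vtB>0$, the lemma follows.
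\end{proof}

\subsection{Local estimates}

We extend $\vv$ to $U_{r_0}$ by even reflection along the normals, and $w$, $v_n$, $S$ by zero. When $j$ is fixed we write $r=r_j$, $L=L_j$. Define
\[
G_j=1_{U_{3r}}\Big[r^{-1/2}1_\Omega(1+\vr)^{5/3}+|\Grad w|^2+\frac{w^2}{r^2}+r^{-1/8}\Big(|\Grad\vv|+|\Grad v_n|+\frac{|v_n|}r\Big)^{12/7}\Big],
\]
and
\[
m_j(t,\xi)=r^{-3}\int_{B(\xi,r)}G_j\dx,\qquad\|f\|_{\gamma,\xi}=\Big(r^{-3}\int_{B(\xi,r)}|f|^\gamma\dx\Big)^{1/\gamma}.
\]
Lemmas \ref{L1} and \ref{L2}, together with \eqref{b1} and \eqref{b2}, give
\begin{equation}\label{a3}
\int_0^\tau\!\!\int_{R^3}m_j\D\xi\dt\lesssim\int_0^\tau\!\!\int_{R^3}G_j\dx\dt\lesssim X .
\end{equation}
Let $\ovv=\omega_j*\vv$. For $\xi\in U_{2r}$, the Sobolev and Poincar\'e inequalities in $B(\xi,r)\subset U_{3r}$ yield
\begin{equation}\label{a4}
\|w\|_{6,\xi}\lesssim r\,m_j^{1/2},\qquad\frac1r\|\vv-\ovv(\xi)\|_{4,\xi}+\frac1r\|v_n\|_{4,\xi}+|\Div\ovv(\xi)|\lesssim(r^{1/8}m_j)^{7/12}.
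\end{equation}

\subsubsection{Points of moderate entropy}

Put $h_\xi(x)=\omega((\xi-x)/r)\chi_j(x)$. We claim that
\begin{equation}\label{a5}
\|h_\xi^{5/8}S\|_{4/3,\xi}\lesssim(Lr^{1/2}m_j)^{3/8}\qquad\text{if }\xi\in U_{2r}\text{ and }F_j(t,\xi)\neq0 .
\end{equation}
At such a point $\|h_\xi S\|_{1,\xi}\leq A_j\leq2L$. At each $x$, \eqref{b2} gives $S\lesssim1+\vr$ or $S\lesssim w^2$. Hence
\[
h_\xi^{5/6}S^{4/3}\lesssim(h_\xi S)^{1/2}(1+\vr)^{5/6}+(h_\xi S)^{5/6}w .
\]
By H\"older's inequality and \eqref{a4},
\[
\|h_\xi^{5/8}S\|_{4/3,\xi}^{4/3}\lesssim L^{1/2}(r^{1/2}m_j)^{1/2}+L^{5/6}r\,m_j^{1/2}.
\]
The second term does not exceed the first, because $L^{1/3}r^{3/4}\leq1$. This proves \eqref{a5}.

The product of \eqref{a5} and the velocity bound in \eqref{a4} contains $m_j$ to the power $\frac38+\frac7{12}=\frac{23}{24}<1$. This is the gain over the direct estimate of \eqref{p8}.

\subsubsection{Points of large entropy}

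Let $\cO_j(t)=\{\xi\mid A_j(t,\xi)>L_j\}$. For $1\leq j\leq N$,
\begin{equation}\label{a6}
\pi_j(t,x)=1\quad\text{whenever}\quad{\rm dist}(x,\cO_j(t))\geq r_j .
\end{equation}
We enlarge these sets by putting $\cO_1^*(t)=U_{2r_1}$ and
\[
\cO_j^*(t)=\Big\{\xi\in U_{2r_j}\ \Big|\ {\rm dist}\big(\xi,\cO_{j-1}(t)\cup\cO_j(t)\cup\cO_{j+1}(t)\big)<3r_{j-1}\Big\},\quad j\geq2 .
\]
Let $\cO_j^*=\{(t,\xi)\mid0<t<\tau,\ \xi\in\cO_j^*(t)\}$. We claim that
\begin{equation}\label{a7}
|\cO_j^*|\leq C_\delta\,r_j^{133/66}X,\qquad j\geq2 .
\end{equation}
Indeed, on $\cO_j(t)$ we have $L<A_j\lesssim(r^{1/2}m_j)^{3/5}+r^2m_j$. Therefore
\[
m_j\gtrsim\min\{L^{5/3}r^{-1/2},\,Lr^{-2}\}=r^{-133/66}\quad\text{on }\cO_j(t).
\]
Choose a maximal $2r$--separated subset of $\cO_j(t)$. The balls of radius $r$ around its points are disjoint, so there are at most $Cr^{133/66-3}\int G_j(t,\cdot)\dx$ of them. The concentric balls of radius $2r$ cover $\cO_j(t)$. We apply this to the indices $j-1$, $j$, $j+1$, whose radii are comparable up to $C_\delta$, and enlarge the balls by a factor $C_\delta$. Integration in time and \eqref{a3} give \eqref{a7}.

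The convective errors will be bounded by the quantities
\[
Q_j=\iint_{\cO_j^*}\Big(L_j+(L_jr_j^{1/2}m_j)^{3/8}\Big)(r_j^{1/8}m_j)^{7/12}\D\xi\dt .
\]
By H\"older's inequality and \eqref{a3},
\[
Q_j\lesssim L\,r^{7/96}X^{7/12}|\cO_j^*|^{5/12}+(Lr^{1/2})^{3/8}r^{7/96}X^{23/24}|\cO_j^*|^{1/24}.
\]
We insert \eqref{a7} and compute the two powers of $r$:
\[
-\frac{10}{11}+\frac7{96}+\frac5{12}\cdot\frac{133}{66}=\frac1{288},\qquad
\frac38\Big(\frac12-\frac{10}{11}\Big)+\frac7{96}+\frac1{24}\cdot\frac{133}{66}=\frac1{288}.
\]
For $j=1$ we use only $|\cO_1^*|\lesssim1$. Summing the geometric series, we conclude that
\begin{equation}\label{a8}
\sum_{j\geq1}Q_j\leq C_\delta\,r_1^{1/288}X+C_{r_1}X^{23/24}.
\end{equation}

\subsection{Heat flux}

In $\Sigma_j$, $1\leq j\leq N+1$, we have
\[
\Pi=(1-\Lambda_j)\pi_{j-1}+\Lambda_j\pi_j,\qquad|\Grad\pi_{j-1}|+|\Grad\pi_j|\lesssim\frac1{r_j}\leq\frac\delta d .
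\]
Outside these strips $\Grad\Pi=0$ a.e. Moreover, $\Pi=0$ for $d\geq\delta r_1$, so that $\Pi\leq\delta/d$. In view of \eqref{a1}, it follows that $|\Grad\Theta|\lesssim\delta/d$ in $\Omega$.

By \eqref{a6}, $\Grad\Pi$ vanishes in $\Sigma_j\setminus\cO_j^*(t)$. Since $\frac{133}{66}=2+\frac1{66}$, the bound \eqref{a7} gives
\[
\intQ{|\Grad\Theta|^2}\lesssim1+\sum_{j\geq1}r_{j+1}^{-2}|\cO_j^*|\leq C_{\delta,r_1}+C_\delta\,r_1^{1/66}X .
\]
Next, \eqref{b2} and Hardy's inequality yield
\[
\intO{\kappa_\ep(\vt)|\Grad\Theta|^2}\lesssim\intO{|\Grad\Theta|^2}+\delta^2\cD .
\]
As $|\vc q|/\vt\leq\sqrt{\kappa_\ep\sigma}$, the Cauchy--Schwarz inequality leads to
\begin{equation}\label{a9}
|I_H|\leq\big(C\delta+C_\delta\,r_1^{1/132}\big)X+C_{\delta,r_1}X^{1/2}.
\end{equation}

\subsection{Convective term}

We treat in turn the three parts of $I_C$ that correspond to \eqref{a2}.

\subsubsection{Gradient of the boundary temperature}

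By \eqref{b4}, the first part is bounded by $C\iint S\Pi|\vv|$. Write $\pi_j=\omega_j*F_j$ and use \eqref{a5}. Then apply H\"older's inequality in $\xi$, with the exponents $\frac83$, $4$, $\frac83$:
\begin{align*}
\intO{S\chi_j\pi_j|\vv|}&\lesssim\int_{U_{2r}}(Lr^{1/2}m_j)^{3/8}\|1_\Omega\vv\|_{4,\xi}\D\xi\\
&\lesssim(Lr^{3/2})^{3/8}\Big(\int_{R^3}m_j\D\xi\Big)^{3/8}\|\vv\|_{L^4(\Omega)}.
\end{align*}
Here $Lr^{3/2}=r^{13/22}$, so we may sum over $j$. By \eqref{a3} and Lemma \ref{L1},
\begin{equation}\label{a10}
\intQ{S\Pi|\vv|}\leq CX^{23/24}+\intQ{S\Lambda_{N+1}|\vv|}.
\end{equation}
The last integral tends to zero as $N\to\infty$, because $S|\vv|$ is integrable.

\subsubsection{Transitions inside a layer}

Fix $t$ and $1\leq j\leq N$, and omit the index $j$ on $Z$, $A$, $F$, $\pi$. We have to estimate $J=\intO{Z\vu\cdot\Grad\pi}$. Note that $A\Grad F=\Grad\Psi(A)$, where
\[
\Psi(A)=\int_0^A\frac zL\,\phi'\Big(\frac zL\Big)\D z,\qquad|\Psi(A)|\leq2L\,1_{\{A>L\}}.
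\]
The rigid motion $\vk$ does not contribute to $J$. Indeed, $\vk\cdot\Grad$ commutes with convolution by the radial kernel $\omega_j$, and $\Div\vk=0$. Hence
\[
\intO{Z\vk\cdot\Grad\pi}=\int_{R^3}A\,\vk\cdot\Grad F\D\xi=\int_{R^3}\vk\cdot\Grad\Psi(A)\D\xi=0 .
\]

For $\vv$ we write $\omega_j*(Z\vv)=A\ovv+\vc R$. The commutator $\vc R$ has compact support in $U_{2r}$, and
\begin{align*}
\vc R(\xi)&=\intO{\omega_j(\xi-x)\big(\vv(x)-\ovv(\xi)\big)Z(x)},\\
\Div\vc R(\xi)&=\intO{\Grad\omega_j(\xi-x)\cdot\big(\vv(x)-\ovv(\xi)\big)Z(x)}-A(\xi)\,\Div\ovv(\xi).
\end{align*}
Recall that $\omega+|\Grad\omega|\lesssim\omega^{5/8}$. At the points where $F\neq0$, \eqref{a4} and \eqref{a5} therefore give
\begin{align*}
\frac{|\vc R|}r+|\Div\vc R|&\lesssim\frac1r\|h_\xi^{5/8}S\|_{4/3,\xi}\|\vv-\ovv(\xi)\|_{4,\xi}+L|\Div\ovv|\\
&\lesssim\big(L+(Lr^{1/2}m_j)^{3/8}\big)(r^{1/8}m_j)^{7/12}.
\end{align*}
Let $\varsigma(\xi)=[1-{\rm dist}(\xi,\cO_j(t))/r]^+$. Since $\Grad F=0$ outside $\cO_j(t)$, we have $\Grad F=\varsigma\Grad F$. Thus
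\[
J=\int_{R^3}\Grad F\cdot(A\ovv+\varsigma\vc R)\D\xi=-\int_{R^3}\Psi(A)\,\Div\ovv\D\xi-\int_{R^3}F\,\Div(\varsigma\vc R)\D\xi .
\]
Both integrands on the right vanish outside $\cO_j^*(t)$, and $|\Grad\varsigma|\leq1/r$. Consequently,
\begin{equation}\label{a11}
\Big|\intQ{S\psi\chi_j\,\vu\cdot\Grad\pi_j}\Big|\lesssim Q_j .
\end{equation}

\subsubsection{Transitions between layers}

Let $1\leq j\leq N$. By \eqref{b4} and \eqref{a1},
\[
|\pi_j-\pi_{j-1}|\,|\vu\cdot\Grad\Lambda_j|\leq C_\delta\sum_{i\in\{j-1,j\},\ i\geq1}\pi_i\,\chi_i^{5/8}\,\frac{|v_n|}{r_i}.
\]
Suppose that the left--hand side is non--zero at $(t,x)$. If $j\geq2$, then by \eqref{a6} the point $x$ lies within $r_{j-1}$ of $\cO_{j-1}(t)\cup\cO_j(t)$. Hence $B(x,r_i)\subset\cO_i^*(t)$ for each $i$ in the sum. The same inclusion is obvious if $j=1$. Writing $\pi_i=\omega_i*F_i$ and using Fubini's theorem, we see that the $i$th term contributes at most
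\[
C_\delta\iint_{\cO_i^*}F_i\,\|h_\xi^{5/8}S\|_{4/3,\xi}\,\frac{\|v_n\|_{4,\xi}}{r_i}\D\xi\dt\leq C_\delta Q_i .
\]
Here $h_\xi$ and the norms refer to the index $i$, and we have used \eqref{a4}, \eqref{a5}. Thus
\begin{equation}\label{a12}
\sum_{j=1}^N\intQ{S\psi\,|\pi_j-\pi_{j-1}|\,|\vu\cdot\Grad\Lambda_j|}\leq C_\delta\sum_{j\geq1}Q_j .
\end{equation}

The remaining term $j=N+1$ is at most
\[
\frac{C_\delta}{r_{N+1}}\int_0^T\!\!\int_{\Omega_{r_{N+1}}}S|v_n|\dx\dt .
\]
By Lemma \ref{L3}, it tends to zero as $N\to\infty$ with $\ep$ fixed. Collecting \eqref{a8} and \eqref{a10}--\eqref{a12}, we arrive at
\begin{equation}\label{a13}
\limsup_{N\to\infty}|I_C|\leq C_\delta\,r_1^{1/288}X+C_{\delta,r_1}X^{23/24}.
\end{equation}

\subsection{Magnetic field}

Under the first alternative in (M), we use $\bfphi=\bB-\vc H$ in \eqref{w3}. This gives
\[
I_M=\intQ{\vB\cdot\partial_t\bfphi}-\Big[\intO{\vB\cdot\bfphi}\Big]_0^\tau,\qquad\text{whence}\quad|I_M|\lesssim X^{1/2}.
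\]
Under the second alternative, $\vu=\vv$ and $\alpha=1$. Lemma \ref{L1} and \eqref{b3} then give $\|\vu\|_{L^2}\lesssim\|\mathbb D\vu\|_{L^2}\lesssim\cD^{1/2}$. In addition, $\zeta|\Curl\vB|\lesssim(1+\vt)\sqrt\sigma$. So in both cases
\begin{equation}\label{a14}
|I_M|\lesssim X^{1/2}\Big(1+\int_0^\tau\cE\dt\Big)^{1/2}.
\end{equation}

\subsection{Completing the proof of the uniform bound}

We insert \eqref{a9}, \eqref{a13} and \eqref{a14} in Lemma \ref{L4} and let $N\to\infty$. The resulting right--hand side is non--decreasing in $\tau$. Therefore, for all $\tau\in(0,T]$,
\[
X(\tau)\leq\big(C\delta+C_\delta\,r_1^{1/288}\big)X(\tau)+C_{\delta,r_1}X(\tau)^{23/24}+CX(\tau)^{1/2}\Big(\int_0^\tau X\dt\Big)^{1/2}.
\]
First fix $\delta$ so that $C\delta\leq\frac14$. Then fix $r_1$ so that $C_\delta r_1^{1/288}\leq\frac14$. Neither choice depends on $\ep$ or $\tau$. Since $X(\tau)$ is finite, Young's inequality yields
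\[
X(\tau)\leq C\Big(1+\int_0^\tau X\dt\Big).
\]
Proposition \ref{P1} follows from Gronwall's lemma.

\section{Limit passage}
\label{l}

Once Proposition \ref{P1} is known, the limit $\ep\to0$ follows by the compactness arguments of \cite[Chapter 3]{FN} and \cite{DF}. We verify the bounds on which they rest. We write $L^aL^b$ for $L^a(0,T;L^b(\Omega))$ and pass to subsequences without relabelling.

\subsection{Uniform bounds and weak limits}

By Proposition \ref{P1}, \eqref{c4} and \eqref{w6}, the following sequences are bounded:
\begin{gather*}
\vr_\ep\text{ in }L^\infty L^{5/3},\qquad\vr_\ep\vu_\ep\text{ in }L^\infty L^{5/4},\qquad S_\ep\text{ in }L^\infty L^{4/3},\qquad\vB_\ep\text{ in }L^\infty L^2,\\
\vt_\ep\text{ in }L^\infty L^4\cap L^3L^9\subset L^{17/3}L^{17/3},\qquad\vt_\ep,\ \log\vt_\ep,\ \vB_\ep\text{ in }L^2W^{1,2}.
\end{gather*}
The total mass is fixed and $\vr_\ep$ is now bounded in $L^\infty L^{5/3}$. Hence the Korn--Poincar\'e inequality \cite[Theorem 11.23]{FN},
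\[
\|\vu_\ep\|_{W^{1,\gamma}}\leq C_\gamma\Big(\|\mathbb D\vu_\ep\|_{L^\gamma}+\intO{\vr_\ep|\vu_\ep|}\Big),\quad1<\gamma<\infty,
\]
holds with a uniform constant. Together with \eqref{b3} it shows that
\[
\vu_\ep\ \text{ is bounded in }\ L^2W^{1,\frac8{5-\alpha}}\cap L^{12/7}W^{1,36/19}\subset L^{12/7}L^{36/7}.
\]
By \eqref{b2}, $\kappa_\ep(\vt_\ep)$ is bounded in $L^1L^3$, so $\kappa_\ep(\vt_\ep)(1+\vt_\ep)^{8/3}$ is bounded in $L^1L^1$. As $\kappa_\ep\lesssim(1+\vt)^{\beta+4}$, this bounds a power of $\kappa_\ep(\vt_\ep)$ larger than one. It follows that
\begin{equation}\label{l1}
\vr_\ep\vu_\ep\otimes\vu_\ep,\quad S_\ep\vu_\ep,\quad\mathbb S_\ep,\quad\frac{\vc q_\ep}{\vt_\ep},\quad\Curl\vB_\ep\times\vB_\ep,\quad\vB_\ep\times\vu_\ep,\quad\zeta(\vt_\ep)\Curl\vB_\ep
\end{equation}
are bounded in $L^\gamma((0,T)\times\Omega)$ for some $\gamma>1$. For the first of them we use $\frac45+\frac7{36}<1$. The artificial stress $\ep(1+\vt_\ep)\mathbb D\vu_\ep$ tends to zero in $L^2L^{4/3}$, because $\ep|\mathbb D\vu_\ep|^2\lesssim\sigma_\ep$.

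Let $(\vr,\vt,\vu,\vB)$ be a weak limit. By \eqref{w1} and \eqref{w2}, $\vr_\ep\to\vr$ in $C_{\rm weak}([0,T];L^{5/3})$ and $\vr_\ep\vu_\ep\to\vr\vu$ in $C_{\rm weak}([0,T];L^{5/4})$. Since $W^{1,36/19}$ embeds compactly in $L^5$, also $\vr_\ep\vu_\ep\otimes\vu_\ep\rightharpoonup\vr\vu\otimes\vu$.

Admissible fields of class $C^1$ are dense, in the $L^2$ norm, among the admissible fields. Hence \eqref{w3} gives $\vB_\ep\to\vB$ in $C_{\rm weak}([0,T];L^2)$. By the bound in $L^2W^{1,2}$, the convergence is strong in $L^2L^2$, and we may assume that it holds a.e.

\subsection{Pointwise convergence of the temperature}

We argue as in \cite[Section 3.7]{FN}, with a bar denoting weak limits. By \eqref{w4} and \eqref{l1}, the space--time divergence of $(S_\ep,\,S_\ep\vu_\ep+\vc q_\ep/\vt_\ep)$ is a non--negative measure, locally bounded uniformly in $\ep$. If $G$ is bounded and Lipschitz, the space--time curl of $(G(\vt_\ep),0,0,0)$ is bounded in $L^2$. We apply the Div--Curl lemma to this pair, and likewise to \eqref{w1}. This gives
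\[
\overline{S\,G(\vt)}=\overline S\ \overline{G(\vt)},\qquad\overline{b(\vr)G(\vt)}=\overline{b(\vr)}\ \overline{G(\vt)}.
\]
By the second identity, the Young measure of $(\vr_\ep,\vt_\ep)$ is a product measure. Choose $G$ strictly increasing. Since $S$ is strictly increasing in $\vt$, the first identity forces the temperature marginal to be a Dirac mass. Thus $\vt_\ep\to\vt$ a.e., and $\vt>0$ a.e. by the bound on $\log\vt_\ep$.

\subsection{Pointwise convergence of the density}

Here we quote the compactness theory of Lions and Feireisl for temperature dependent viscosities, as proved in \cite[Sections 2.2.5 and 3.7]{FN}. It applies to solutions of \eqref{w1}, \eqref{w2} with the constitutive relations \eqref{c1}, \eqref{c2}, \eqref{c5}, $\frac25<\alpha\leq1$. It requires the bounds listed above, strong convergence of the initial densities, and a.e. convergence of the temperatures. Its conclusions are:
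\begin{itemize}
\item $\vr_\ep$ is bounded in $L^{5/3+\lambda}((0,T)\times\Omega)$ for some $\lambda>0$;
\item $\vr_\ep\to\vr$ a.e., and the limit satisfies \eqref{w1}.
\end{itemize}
The Lorentz force is included as in \cite{DF}. It is bounded in $L^{5/4}L^{5/4}$ and converges weakly to $\Curl\vB\times\vB$. In the pressure estimate it multiplies uniformly bounded test functions. In the effective viscous flux identity it multiplies $\Grad\Delta^{-1}[1_\Omega b(\vr_\ep)]$, with $b$ bounded, and these fields converge uniformly. So it affects neither step.

\subsection{Completing the proof of existence}

By \eqref{c4}, the pressure, the internal energy and $S_\ep$ are equi--integrable. They therefore converge in $L^1L^1$ to their values at $(\vr,\vt)$.

For the other products we use a consequence of Egorov's theorem. If $a_\ep\to a$ a.e., $f_\ep\rightharpoonup f$ in $L^1$, and $a_\ep f_\ep$ is bounded in $L^\gamma$ with $\gamma>1$, then $a_\ep f_\ep\rightharpoonup af$. This identifies the remaining limits in \eqref{l1}, and \eqref{w2}, \eqref{w3} follow. It also identifies the weak $L^2$ limits of
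\[
\sqrt{\frac{\mu_\ep(\vt_\ep)}{2\vt_\ep}}\,\mathbb D\vu_\ep,\qquad\sqrt{\frac{\eta(\vt_\ep)}{\vt_\ep}}\,\Div\vu_\ep,\qquad\sqrt{\kappa_\ep(\vt_\ep)}\,\Grad\log\vt_\ep,\qquad\sqrt{\frac{\zeta(\vt_\ep)}{\vt_\ep}}\,\Curl\vB_\ep .
\]
The squares of these quantities add up to $\sigma_\ep$. Hence $\iint\varphi\sigma\leq\liminf\iint\varphi\sigma_\ep$ for every bounded $\varphi\geq0$, and \eqref{w4} holds in the limit.

Finally, we multiply \eqref{w5} by an arbitrary non--negative continuous function of $\tau$, integrate over $(0,T)$, and pass to the limit in the same way. This gives \eqref{w5} for a.a. $\tau$. The regularity required in Definition \ref{D1} follows from the uniform bounds. Theorem \ref{TE} is proved.

\section{Concluding remarks}
\label{C}

\begin{itemize}
\item The proof of Proposition \ref{P1} applies also to the no--slip condition $\vu|_{\partial\Omega}=0$. The test function in Lemma \ref{L2} vanishes on the boundary. Lemma \ref{L1} holds with $\vv=\vu$, since a conformal Killing field that vanishes on $\partial\Omega$ is zero. Thus (K) is not needed. For the Navier--Stokes--Fourier system with no--slip walls considered in \cite{CF}, the energy bound therefore holds for all $\beta\geq3$ with no side condition.

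\item Theorem \ref{TE} does not cover data violating (K), such as a ball with complete slip. Under \eqref{p6}, it does not cover boundary data without a curl--free extension, unless $\alpha=1$ and $\cK=\{0\}$. The obstacles are those described in Remark \ref{R2}.

\item As in the existence theorem of \cite{FGKS}, we assume the Third law \eqref{c3}, which is not needed for weak--strong uniqueness. It enters through the bound $0\leq S\lesssim1+\vr+\vt^3$. Without it, $S$ may contain the negative term $\vr\log\vt$ at low temperatures, and the averages $A_j$ no longer control $|S|$. We have not been able to remove this hypothesis.
\end{itemize}

\end{document}
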